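\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}\newcommand{\F}{\mathbb F}\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}\newcommand{\ff}{\mathfrak f}
\newcommand{\fp}{\mathfrak p}\newcommand{\fq}{\mathfrak q}\newcommand{\fQ}{\mathfrak Q}
\newcommand{\ft}{\mathfrak t}\newcommand{\be}{\boldsymbol e}
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\sgn}{sgn}
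\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Cl}{Cl}\DeclareMathOperator{\Sel}{Sel}

\begin{document}
\title[Quantum Computation of Zeta Values]{A Refined Residue Formula and the Quantum Computation of Zeta Values of Totally Real Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The value $\zeta_F(-1)$ of the zeta function of a totally real field is a rational number with few digits, but the standard methods for finding it take exponential time. We give a quantum algorithm which computes it exactly in polynomial time, for fields of arbitrary degree. As a consequence, the class number problem of Kirschmer and Voight for totally definite Eichler orders can be solved in quantum polynomial time as the base field varies in bounded degree. The main ingredient is a refinement of Colmez's $\ell$-adic residue formula, which expresses the leading term of a Hecke $L$-value as a regulator of $S$-units modulo $\ell$. We prove it by identifying the polar part of the Shintani cocycle with a lattice index. The refined regulator can always be made nonzero, so the algorithm needs neither Leopoldt's conjecture nor any hypothesis on Wieferich primes or on class numbers of cyclotomic fields.
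\end{abstract}
\maketitle
\setcounter{tocdepth}{1}

\section{Introduction}

Let $F$ be a totally real field of degree $g\geq2$, discriminant $D$ and class number $h$. By the theorem of Siegel and Klingen, the values of $\zeta_F(s)$ at negative integers are rational. The value $\zeta_F(-1)$ governs the mass of a totally definite quaternion order and, by Wiles \cite{Wil90}, the odd part of the order of $K_2(\cO_F)$. It has only $O(\log D)$ digits. However, the functional equation requires about $D^{1/2}$ terms of the Dirichlet series \cite{Dok04}, and the methods based on cones or Eisenstein cocycles \cite{Shi76,GS03,CD14} run through all ideal classes and write out the fundamental units. Kirschmer and Voight \cite{KV10} posed the computation of class numbers of Eichler orders as the noncommutative counterpart of the class group problem. For fixed $F$ they reduced it to factoring. For varying $F$ their bound contains the term $D^{3/2}\log^4D$, which is the cost of $\zeta_F(-1)$.

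The commutative problem can be solved in quantum polynomial time \cite{Hal05,EHKS14,BS16}. In this article we prove the same for $\zeta_F(-1)$, and deduce it for the noncommutative problem. A number field is given by a defining polynomial, and quantum algorithms are allowed a bounded probability of error.

\begin{theorem}\label{thm: intro}
\begin{enumerate}
\item \textup{(Theorem \ref{thm: main})} There is a quantum algorithm which, given a totally real field $F$ of any degree, computes $\zeta_F(-1)$ in polynomial time.
\item \textup{(Corollary \ref{cor: Eichler})} The class number of a totally definite Eichler order over a varying field of bounded degree can be computed in quantum polynomial time.
\item \textup{(Theorem \ref{thm: higher})} For every $k\geq2$, the value $\zeta_F(1-k)$ can be computed in quantum time polynomial in $k$ and the input length, given a string of polynomial size which depends only on these two numbers.
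\end{enumerate}
\end{theorem}

We do not know how to dispense with the string in (3) when $k\geq4$ is even. The estimates for primes which we use rest on the recent zero-free half-plane for Hecke $L$-functions, due to Cureton and Thorner and improved by Liu \cite{Liu26}. The generalized Riemann hypothesis would serve equally well.

We compute $\zeta_F(-1)$ modulo many small primes $\ell$. If $\omega$ is the Teichm\"uller character, then $\zeta_F(-1)$ is congruent to $L(\omega,0)$. The ideal generated by $L(\omega,0)$ can be read off from the arithmetic of $F(\mu_\ell)$. This ideal does not determine $L(\omega,0)$, but it determines $L(\omega,0)/L(\omega^{-1},0)$ up to a root of unity. Finally, the residue formula of Colmez \cite{Col88} gives the polar part of $L(\omega^{-1},0)$ at $\ell$ as a determinant of Fermat quotients of units.

This argument fails when the determinant vanishes modulo $\ell$, that is, when $\ell$ is a Wieferich prime for $F$. We know of no way to bound the number of such primes, even for real quadratic fields. We overcome the difficulty by twisting with tamely ramified characters, for which we need a finer residue formula.

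Throughout, $\ell>g+2$ is a prime not dividing $Dh$, and $m=\ell(\ell-1)$. We let $A\subset\C$ be the localization of $\Z[\mu_m]$ at a fixed prime above $\ell$. It has residue field $\F_\ell$ and uniformizer $\varpi=\zeta-1$, where $\zeta=e^{2\pi i/\ell}$. Let $\omega$ be the Dirichlet character modulo $\ell$ with $\omega(a)\equiv a\pmod\varpi$. Let $\kappa$ be the character modulo $\ell^2$ of order $\ell$ with $\kappa(1+\ell)=\zeta$. We also view $\omega$ and $\kappa$ as Hecke characters of $F$ through the norm.

Let $S=\{\fq_1,\ldots,\fq_n\}$ be a set of primes of $F$ with $N\fq_j\equiv1\pmod\ell$, and let $F_j$ be the completion at $\fq_j$. Let $\psi_0$ be a Hecke character unramified outside $S$ with $\psi_0^\ell=1$. For $y\in\F_\ell^\times$, we put
\[
 \psi=\psi_0\kappa^y,\qquad \chi=\psi\omega^{-1}.
\]
We write the component of $\psi$ at $\fq_j$ as $\zeta^{r_j}$, where $r_j\colon F_j^\times\to\F_\ell$ is a homomorphism. Our convention is that an unramified component sends a uniformizer to the value of the character at the prime.

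\begin{definition}
For $u\in(\cO_F\otimes\Z_\ell)^\times$, let $q(u)\in\cO_F/\ell$ be the class of $\ell^{-1}\log_\ell u$, and let $\bar q(u)$ be its image in $\overline\cO=\cO_F/(\Z+\ell\cO_F)$. We fix a $\Z$-basis of $\cO_F$ beginning with $1$, which identifies $\overline\cO$ with $\F_\ell^{g-1}$. The \emph{refined regulator} $R_S(\psi)\in\F_\ell$ is the determinant of
\[
 (r_1,\ldots,r_n,\bar q)\colon\cO_{F,S}^\times/\{\pm1\}\longrightarrow\F_\ell^{n+g-1}
\]
on a $\Z$-basis. It is well defined up to sign.
\end{definition}

\begin{theorem}\label{thm: residue}
Let $h_S$ be the $S$-class number of $F$, and let $L_S(\chi,s)$ be the Hecke $L$-function without the Euler factors at $S$. Then $\varpi^{1-n}L_S(\chi,0)\in A$, and
\[
 \varpi^{1-n}L_S(\chi,0)\equiv\pm\frac{2^{g-1}h_SR_S(\psi)}{gy}\pmod\varpi.
\]
\end{theorem}

For $S=\emptyset$, this is Colmez's formula modulo $\ell$. In general it is an analogue, at the pole of the $\ell$-adic zeta function, of the refined class number formula of Gross \cite{Gro88}.

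The Shintani cocycle which we use is that of \cite{Yam10,CDG15,BHYY}. Adapting the generators of a cone to a torsion point is a device of \cite{CN79} and \cite[\S5]{BHYY}. The cap products of \S\ref{sec: residue} follow Dasgupta and Spie\ss\ \cite{DS18}. The recovery of a cyclotomic number from its ideal is familiar for Jacobi sums \cite{BK98}. Rounding in the unit lattice, which we need only for Theorem \ref{thm: intro}\,(3), appears in \cite{CDPR16}.

\tableofcontents

In \S\ref{sec: cocycle}, we compute the polar part of the Shintani cocycle. In \S\ref{sec: residue}, we prove Theorem \ref{thm: residue}. In \S\ref{sec: reflection}, we derive a congruence for $\zeta_F(-1)$ and show that its regulators can be made nonzero. The algorithms are given in \S\ref{sec: computation}.

\section{Shintani Cocycle}\label{sec: cocycle}

In this section, we attach a Dirichlet series to a cone and a test function. We then show that the polar part of its value at $s=0$ is a determinant.

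Identify $F\otimes\R$ with $\R^g$, and let $\boldsymbol v=(0,\ldots,0,1)$. Let $\be=(e_1,\ldots,e_g)$ be a tuple of totally positive elements of $F$. We write $\det(\be)\in\Q$ for its determinant in the fixed basis of $\cO_F$, and $\sgn(\be)\in\{0,\pm1\}$ for the sign of $\det(\be)$. Let $C(\be)$ be the set of $x\in\R_{>0}^g$ such that $x+\delta\boldsymbol v\in\sum_i\R_{>0}e_i$ for all small $\delta>0$. The vector $\boldsymbol v$ lies on no hyperplane spanned by elements of $F$. Hence, if $\sgn(\be)\neq0$, the cone $C(\be)$ is the disjoint union of the translates of a half-open parallelepiped by $\sum_i\Z_{\geq0}e_i$.

We use two standard facts; see \cite[Proposition 6.2]{Yam10}, \cite{DF14} and \cite[\S1]{CDG15}. First, for totally positive $e_0,\ldots,e_g$, we have
\begin{equation}\label{eq: cocycle}
 \sum_{i=0}^g(-1)^i\sgn(\be^{(i)})\mathbf 1_{C(\be^{(i)})}=0,
\end{equation}
where $\be^{(i)}$ is obtained by omitting $e_i$. Second, let $\varepsilon_1,\ldots,\varepsilon_{g-1}$ be a basis of a subgroup $\Delta$ of finite index in the totally positive units. For $\rho\in\mathfrak S_{g-1}$, put $\be_\rho=(1,\varepsilon_{\rho(1)},\varepsilon_{\rho(1)}\varepsilon_{\rho(2)},\ldots)$. Then
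\begin{equation}\label{eq: domain}
 \sum_{\rho}\sgn(\rho)\sgn(\be_\rho)\sum_{\varepsilon\in\Delta}\mathbf 1_{C(\be_\rho)}(\varepsilon x)=\pm1\qquad(x\in\R_{>0}^g),
\end{equation}
with a sign independent of $x$.

Let $E$ be the group of totally positive $S$-units congruent to $1$ modulo $\ell$, and from now on let $\Delta=E\cap\cO_F^\times$. Put $\eta_j=\zeta^{-r_j}$. Let $V_j$ be the module of locally constant, compactly supported functions $F_j\to A$, with the action
\[
 (a\Phi)(x)=\eta_j(a)\Phi(a^{-1}x)\qquad(a\in F_j^\times).
\]
The group $E$ acts diagonally on $V=\bigotimes_jV_j$, whose elements are functions on $\prod_jF_j$. We give the ring of integers $\cO_j$ of $F_j$ Haar measure $1$. Then $\int\Phi\in A$, and $\int a\Phi\equiv\int\Phi\pmod\varpi$.

For $\alpha\in F$, put $f(\alpha)=(\kappa^y\omega^{-1})(N\alpha)$ if $\alpha$ is a unit of the ring $\Z_{(\ell)}+\ell\cO_{F,(\ell)}$, and $f(\alpha)=0$ otherwise. The product formula for $\psi$ gives $\kappa^y(Ne)\prod_j\eta_j(e)=1$ for $e\in E$. Therefore
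\begin{equation}\label{eq: invariance}
 f(e\alpha)\,(e\Phi)(e\alpha)=f(\alpha)\Phi(\alpha)\qquad(e\in E).
\end{equation}

\begin{definition}
Let $\fa$ be an integral ideal prime to $\ell$ and $S$. For $\be\in E^g$, $\Phi\in V$ and $\operatorname{Re}(s)>1$, we put
\[
 Z_\fa(\be,\Phi,s)=\sgn(\be)\sum_{\alpha\in C(\be)\cap\fa^{-1}\cO_{F,S}}f(\alpha)\Phi(\alpha)N(\alpha)^{-s}.
\]
\end{definition}

We will reduce its value at $s=0$ to a calculation in one variable. Let $\varphi=(\kappa^y\omega^{-1})^g$, a primitive Dirichlet character modulo $\ell^2$. Write $\varphi(c)=\sum_\xi a_\xi\xi^c$, where $\xi$ runs over $\mu_{\ell^2}\setminus\{1\}$, and put
\[
 B_j(c)=\sum_\xi\frac{a_\xi\xi^c}{(1-\xi)^j}\qquad(c\in\Z/\ell^2).
\]

\begin{lemma}\label{lem: one variable}
For every $c$, we have $\varpi B_g(c)\in A$ and $\varpi B_g(c)\equiv(g!\,y)^{-1}\pmod\varpi$.
\end{lemma}

\begin{proof}
For $1\leq j\leq g$, the number $B_j(1)$ is the value at $s=0$ of $\sum_{k\geq1}\binom{k+j-2}{j-1}\varphi(k)k^{-s}$. It is thus a $\Z_{(\ell)}$-linear combination of the Dirichlet $L$-values $L(\varphi,1-i)$ for $1\leq i\leq j$, with coefficient $1/(j-1)!$ for $i=j$.

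The value $L(\varphi,1-i)$ vanishes unless $i\equiv g\pmod2$, in which case it is the Kubota--Leopoldt value $L_\ell(1-i,\kappa^{gy}\omega^{i-g})$. By Iwasawa's theorem \cite[Theorem 7.10]{Was97}, it lies in $A$ if $i<g$. By the same theorem, there is $G\in\Z_\ell[[X]]$ such that
\[
 L_\ell(s,\kappa^a)=\frac{G(\zeta^{-a}(1+\ell)^s-1)}{1-\zeta^a(1+\ell)^{1-s}}\qquad(a\in\F_\ell).
\]
For $a=0$ the residue at $s=1$ is $1-1/\ell$, so $G(0)\equiv-1\pmod\ell$. Taking $a=gy$ gives $\varpi L(\varphi,1-g)\equiv(gy)^{-1}$. This proves the lemma for $c=1$, and shows that $B_j(1)\in A$ for $j<g$.

We have $B_0=\varphi$ and $B_j(c)-B_j(c+1)=B_{j-1}(c)$. By induction, $B_j$ takes values in $A$ for $j<g$. Hence $B_g(c)-B_g(1)\in A$.
\end{proof}

\begin{proposition}\label{prop: polar}
The series $Z_\fa(\be,\Phi,s)$ extends to an entire function. We have $\varpi Z_\fa(\be,\Phi,0)\in A$ and
\[
 \varpi Z_\fa(\be,\Phi,0)\equiv\frac{N\fa}{g!\,y}\det\bigl(\bar q(e_2/e_1),\ldots,\bar q(e_g/e_{g-1})\bigr)\int\Phi\pmod\varpi.
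\]
\end{proposition}

\begin{proof}
For $e\in E$ we have $q(e)\equiv(e-1)/\ell$. Subtracting consecutive columns gives
\begin{equation}\label{eq: det}
 \ell^{1-g}\det(\be)\equiv\det\bigl(\bar q(e_2/e_1),\ldots,\bar q(e_g/e_{g-1})\bigr)\pmod\ell.
\end{equation}
We may therefore assume that $\det(\be)\neq0$. Choose compact open subgroups $X'\subset X$ of $\prod_jF_j$, each a product of fractional ideals, such that $\Phi$ is supported on $X$ and periodic under $X'$. Let $\Lambda$ be the lattice of $\alpha\in\fa^{-1}\cO_{F,S}$ which lie in $X$ and in $\Z_{(\ell)}+\ell\cO_{F,(\ell)}$. Only points of $\Lambda$ contribute to the series.

Consider the additive map $\tau=g^{-1}\Tr\colon\Lambda\to\Z/\ell^2$. If $\alpha=b+\ell\beta$ with $b\in\Z_{(\ell)}$, then
\[
 N\alpha\equiv b^g+\ell b^{g-1}\Tr\beta\equiv\tau(\alpha)^g\pmod{\ell^2}.
\]
Thus $f=\varphi\circ\tau$ on $\Lambda$. By the Chinese remainder theorem, there are positive integers $d_i\equiv1\pmod\ell$ such that $\alpha_i=d_ie_i$ lies in $\Lambda\cap X'$ and satisfies $\tau(\alpha_i)=1$. Let $\Lambda'=\sum_i\Z\alpha_i$. Let $P$ be the set of points of $\Lambda$ in the half-open parallelepiped of $C(\be)$ spanned by the $\alpha_i$, so that $P$ represents $\Lambda/\Lambda'$. Then
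\[
 Z_\fa(\be,\Phi,s)=\sgn(\be)\sum_{v\in P}\Phi(v)\sum_\xi a_\xi\xi^{\tau(v)}
 \sum_{k_1,\ldots,k_g\geq0}\frac{\xi^{k_1+\cdots+k_g}}{N(v+\sum_ik_i\alpha_i)^{s}}.
\]
Since $\xi\neq1$, Shintani's theorem shows that the innermost series extends to an entire function with value $(1-\xi)^{-g}$ at $s=0$; see \cite[Proposition 1]{Shi76}, \cite[Th\'eor\`eme 5]{CN79} and \cite[\S2]{BHYY}. Hence
\[
 Z_\fa(\be,\Phi,0)=\sgn(\be)\sum_{v\in P}\Phi(v)B_g(\tau(v)).
\]
The map $\Lambda/\Lambda'\to X/X'$ is surjective, and the covolume of $\Lambda$ relative to $\cO_F$ is $\ell^{g-1}/(N\fa\,\vol X)$. It follows that
\[
 \sum_{v\in P}\Phi(v)=\frac{[\Lambda:\Lambda']}{\vol X}\int\Phi=d_1\cdots d_g\,\frac{|\det(\be)|}{\ell^{g-1}}\,N\fa\int\Phi.
\]
We conclude by Lemma \ref{lem: one variable} and \eqref{eq: det}.
\end{proof}

\section{Refined Residue Formula}\label{sec: residue}

In this section, we prove Theorem \ref{thm: residue} by evaluating the Shintani cocycle on one homology class in two ways.

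Let $\Cl^+(\ell)$ be the narrow ray class group of $F$ modulo $\ell$. Its order $H$ is prime to $\ell$. Choose a generator $u_j\in E$ of $\fq_j^H$ and a basis $\varepsilon_1,\ldots,\varepsilon_{g-1}$ of $\Delta$. Let $\Gamma\subset E$ be the free abelian group with basis
\[
 (a_1,\ldots,a_r)=(u_1,\ldots,u_n,\varepsilon_1,\ldots,\varepsilon_{g-1}),\qquad r=n+g-1.
\]
We compute $H_*(\Gamma,V)$ with the complex $(\Z[\Gamma^{\bullet+1}]\otimes V)_\Gamma$. By \eqref{eq: cocycle}, \eqref{eq: invariance} and Proposition \ref{prop: polar}, the rule $\be\otimes\Phi\mapsto Z_\fa(\be,\Phi,0)$ induces an $A$-linear map
\[
 Z_\fa\colon H_{g-1}(\Gamma,V)\longrightarrow\varpi^{-1}A.
\]

\begin{lemma}\label{lem: local}
For $a\in F_j^\times$, define functions on $F_j$ by
\[
 \beta_j(a)=\eta_j\cdot(\mathbf 1_{\cO_j}-\mathbf 1_{a\cO_j}),\qquad
 \gamma_j(a)=\varpi^{-1}\bigl(\beta_j(a)+\eta_j(a)\mathbf 1_{a\cO_j}-\mathbf 1_{\cO_j}\bigr).
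\]
Then $\beta_j$ and $\gamma_j$ are $1$-cocycles with values in $V_j$, and $\varpi\gamma_j$ is cohomologous to $\beta_j$. Moreover, $\int\gamma_j(a)\equiv-r_j(a)\pmod\varpi$.
\end{lemma}

\begin{proof}
The function $\eta_j$ on $F_j^\times$ is invariant under our action, so $\beta_j$ is a cocycle. The difference $\varpi\gamma_j-\beta_j$ is the coboundary of $\mathbf 1_{\cO_j}$. Since $\eta_j\equiv1\pmod\varpi$, the function $\gamma_j(a)$ takes values in $A$.

The integral of $\eta_j$ over a coset of $\cO_j^\times$ is either zero or a unit multiple of $N\fq_j-1$. Hence $\int\beta_j(a)\in\ell A$. Also $\vol(a\cO_j)\equiv1\pmod\ell$. As $\ell\in\varpi^2A$, we obtain $\int\gamma_j(a)\equiv(\eta_j(a)-1)/\varpi\equiv-r_j(a)$.
\end{proof}

For $\rho\in\mathfrak S_r$, put $x_i^\rho=a_{\rho(1)}\cdots a_{\rho(i)}$. The fundamental class $[\Gamma]\in H_r(\Gamma,\Z)$ is represented by $\sum_\rho\sgn(\rho)(x_0^\rho,\ldots,x_r^\rho)$. We let
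\[
 z=(\gamma_1\cup\cdots\cup\gamma_n)\cap[\Gamma]\in H_{g-1}(\Gamma,V).
\]
Up to sign, $z$ is represented by the cycle
\begin{equation}\label{eq: cycle}
 \sum_{\rho\in\mathfrak S_r}\sgn(\rho)\,(x_n^\rho,\ldots,x_r^\rho)\otimes\bigotimes_{j=1}^nx_{j-1}^\rho\gamma_j(a_{\rho(j)}).
\end{equation}

\begin{lemma}\label{lem: L-value}
If $\fa$ runs over representatives of $\Cl^+(\ell)$, then
\[
 \varpi^n\sum_\fa\chi(\fa)Z_\fa(z)=\pm(\ell-1)H^nL_S(\chi,0).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem: local}, the class $\pm\varpi^nz$ is represented by \eqref{eq: cycle} with $\beta_j$ in place of $\gamma_j$. The cocycle $\beta_j$ vanishes on $\cO_j^\times$, and its values are fixed by $\cO_j^\times$. Thus only the permutations fixing $1,\ldots,n$ contribute, and the cycle is
\[
 \sum_{\rho\in\mathfrak S_{g-1}}\sgn(\rho)\,(u_1\cdots u_n\be_\rho)\otimes\Phi_0,\qquad\Phi_0=\bigotimes_j\beta_j(u_j).
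\]
By \eqref{eq: domain}, the number $\varpi^nZ_\fa(z)$ is therefore the value at $s=0$ of
\begin{equation}\label{eq: partial}
 \pm\sum_\alpha f(\alpha)\Phi_0(\alpha)N(\alpha\fa)^{-s}.
\end{equation}
Here $\alpha$ runs over the totally positive elements of $\fa^{-1}\cO_{F,S}$ modulo $\Delta$, and the sign does not depend on $\fa$.

A term is nonzero exactly when $\alpha$ is congruent modulo $\ell$ to an element of $\F_\ell^\times$, and $\alpha\fa=\fb\prod_j\fq_j^{i_j}$ with $0\leq i_j<H$ and $\fb$ integral and prime to $\ell$ and $S$. In this case, the product formula for $\psi$ and the congruences $N\fq_j\equiv1\pmod\ell$ give $f(\alpha)\Phi_0(\alpha)=\chi(\fb)/\chi(\fa)$. Each ideal $\fb\prod_j\fq_j^{i_j}$ arises from exactly one pair $(\fa,\alpha\Delta)$ for each element of $\F_\ell^\times$. Multiplying \eqref{eq: partial} by $\chi(\fa)$ and summing over $\fa$, we obtain
\[
 \pm(\ell-1)L_S(\chi,s)\prod_{j=1}^n\sum_{i=0}^{H-1}N\fq_j^{-is},
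\]
because $\chi$ is ramified at every prime above $\ell$. Now put $s=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: residue}]
Let $R(\Gamma)$ be the determinant of $(r_1,\ldots,r_n,\bar q)$ on $a_1,\ldots,a_r$. Applying Proposition \ref{prop: polar} and Lemma \ref{lem: local} to \eqref{eq: cycle}, we find that
\begin{align*}
 \varpi Z_\fa(z)&\equiv\pm\frac{N\fa}{g!\,y}\sum_{\rho\in\mathfrak S_r}\sgn(\rho)\prod_{j=1}^nr_j(a_{\rho(j)})\cdot\det\bigl(\bar q(a_{\rho(n+1)}),\ldots,\bar q(a_{\rho(r)})\bigr)\\
 &\equiv\pm\frac{N\fa}{gy}R(\Gamma)\pmod\varpi,
\end{align*}
with a sign independent of $\fa$. Since $\chi(\fa)N\fa\equiv1\pmod\varpi$, Lemma \ref{lem: L-value} shows that $\varpi^{1-n}L_S(\chi,0)$ lies in $A$ and is congruent to $\pm H^{1-n}R(\Gamma)/(gy)$.

It remains to compare $R(\Gamma)$ with $R_S(\psi)$. Let $d$ be the order of the subgroup $\langle S\rangle$ of $\Cl^+(\ell)$ generated by $S$. Then $[E:\Gamma]=H^n/d$. The exact sequence
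\[
 1\to E\to\cO_{F,S}^\times\to\{\pm1\}^g\times(\cO_F/\ell)^\times\to\Cl^+(\ell)/\langle S\rangle\to\Cl(\cO_{F,S})\to1
\]
gives $[\cO_{F,S}^\times:E]=2^g\,|(\cO_F/\ell)^\times|\,h_Sd/H$. Since $|(\cO_F/\ell)^\times|\equiv\pm1\pmod\ell$, we obtain $R(\Gamma)=\pm2^{g-1}h_SH^{n-1}R_S(\psi)$. This proves the theorem.
\end{proof}

\begin{remark}
Take $F=\Q(\sqrt5)$, $\ell=7$, $S=\emptyset$ and $y=1$. By factorization into Dirichlet $L$-functions and Kummer's congruence, $\varpi L(\chi,0)$ is congruent to the value $-134/5\equiv4$ at $s=-5$ of the quadratic $L$-function of conductor $5$. For $\varepsilon=(1+\sqrt5)/2$ we have $\varepsilon^{16}=610+987\varepsilon$, so that $\bar q(\varepsilon)=141/16\equiv4$, in agreement with the theorem.
\end{remark}

\section{Reflection Congruence}\label{sec: reflection}

In this section, we express $\zeta_F(-1)$ modulo $\ell$ in terms of $L(\bar\chi,0)/L(\chi,0)$. We then show how to choose $S$ and $\psi$.

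Assume that $\psi_0$ is ramified at every prime of $S$, so that $L_S(\chi,s)=L(\chi,s)$. Let $M=F(\zeta)$, and choose a prime $\fQ_j$ of $M$ above $\fq_j$. The completion of $M$ at $\fQ_j$ is $F_j$, so $r_j$ is defined on $M^\times$. The $\omega^{-1}$-eigenspace of $\cO_{M,S}^\times\otimes\Z_\ell$ under $\Gal(M/F)$ is free of rank $n$, since $\omega^{-1}$ is odd and different from $\omega$. For a basis $v_1,\ldots,v_n$, we define elements of $\F_\ell$ by
\[
 P_S=\det\bigl(\ord_{\fQ_j}(v_i)\bigr),\qquad Q_S(\psi)=\det\bigl(r_j(v_i)\bigr).
\]

We need two consequences of the minus part of the equivariant Tamagawa number conjecture. This was proved by Dasgupta, Kakde and Silliman \cite[Theorem 1]{DKS}, and away from $2$ in \cite{BBDS}.

To state the first, let $\eta$ be a totally odd Hecke character of $F$ of order $d$, with class field $K$ and $G=\Gal(K/F)$. Let $\ft$ be a prime of $F$, unramified in $K$, of residue characteristic greater than $g+1$. Let $\Sigma$ consist of the places of $K$ which are infinite or ramified over $F$. Let $\Sigma'\supset\Sigma$ be a finite $G$-stable set of places, prime to $\ft$, which generates the ray class group of $K$ modulo $\ft$. We write $\cO^\times_{K,\Sigma',\ft}$ for the $\Sigma'$-units congruent to $1$ modulo $\ft$. The Selmer module of \cite[\S2]{BKS16} is
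\[
 \Sel=\Hom(\cO^\times_{K,\Sigma',\ft},\Z)\big/\langle\ord_w\mid w\in\Sigma'\setminus\Sigma\rangle,
\]
with the contragredient action of $G$.

\begin{theorem}\label{thm: ETNC}
\begin{enumerate}
\item The Fitting ideal of the $\Z[\mu_d]$-module $\Sel\otimes_{\Z[G],\eta}\Z[\mu_d]$ is generated by $(1-\eta(\ft)N\ft)L(\eta,0)$.
\item We have $L(\bar\chi,0)\in\varpi^nA$, and there exists $c\in\F_\ell$ such that
\[
 L(\omega,0)\equiv cP_S,\qquad\varpi^{-n}L(\bar\chi,0)\equiv\pm c\,Q_S(\psi)\pmod\varpi.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Theta_K$ be the Stickelberger element of $K/F$, smoothed at $\ft$ and without the Euler factors at the ramified primes. Thus $\eta(\Theta_K)=(1-\bar\eta(\ft)N\ft)L(\bar\eta,0)$. By \cite[Theorem 1]{DKS}, the minus quotient of a transpose of $\Sel$ has a square presentation whose determinant is a unit times $\Theta_K$. Transposition applies $\sigma\mapsto\sigma^{-1}$ to the determinant. Base change along $\eta$ then gives (1).

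For (2), take $\eta=\chi$, so that $K\supset M$, and choose $\ft$ with $N\ft\not\equiv\pm1\pmod\ell$. We use the Gross--Rubin--Stark congruence \cite[Conjecture 5.3.3]{Pop11}, which holds by \cite[\S1.1]{DKS}. Put
\[
 \mathrm{Ord}_j(v)=\sum_\sigma\ord_{\fQ_j}(\sigma v)\sigma^{-1},\qquad
 \mathrm{Rec}_j(v)=\sum_\sigma(\mathrm{rec}_{\fQ_j}(\sigma v)-1)\sigma^{-1},
\]
where $\sigma$ runs over $\Gal(M/F)$ and $\mathrm{rec}$ is the local reciprocity map for $K/M$. The Rubin--Stark element $\epsilon$ of $M/F$ for the split primes $S$ satisfies $(\bigwedge_j\mathrm{Ord}_j)(\epsilon)=\pm\Theta_M$. The congruence states that, on minus parts, $\epsilon$ lies in Rubin's lattice and
\[
 \Theta_K\equiv\pm\bigl(\textstyle\bigwedge_j\mathrm{Rec}_j\bigr)(\epsilon)\pmod{I^{n+1}},
\]
where $I$ is the kernel of $\Z[G]\to\Z[\Gal(M/F)]$.

Neither inverting the primes above $\ell$ nor imposing the congruence at $\ft$ changes the $\omega^{-1}$-eigenspace of the units. As $\ell\nmid[M:F]$, the $\omega^{-1}$-component of $\epsilon$ is therefore a $\Z_\ell$-multiple of $v_1\wedge\cdots\wedge v_n$. Now apply $\chi$. We have $\chi(I)\subset\varpi A$ and
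\[
 \omega^{-1}(\mathrm{Ord}_j(v_i))=(\ell-1)\ord_{\fQ_j}(v_i),\qquad
 \chi(\mathrm{Rec}_j(v_i))\equiv(\ell-1)r_j(v_i)\varpi\pmod{\varpi^2}.
\]
Both smoothing factors are congruent to the unit $1-N\ft^2$, so (2) follows.
\end{proof}

We also use the Kummer congruence of \cite{CN79,DR80}. For even $k\geq2$ not divisible by $\ell-1$, both sides of
\begin{equation}\label{eq: Kummer}
 \zeta_F(1-k)\equiv L(\omega^{k-1},0)\pmod\varpi
\end{equation}
lie in $A$, and the congruence holds.

\begin{proposition}\label{prop: reflection}
If $P_S=0$, then $\zeta_F(-1)\equiv0\pmod\ell$. If $Q_S(\psi)R_S(\psi)\neq0$, then $L(\bar\chi,0)/L(\chi,0)\in\varpi A$ and
\[
 \zeta_F(-1)\equiv\pm\frac{2^{g-1}h_SP_SR_S(\psi)}{gy\,Q_S(\psi)}\cdot\frac{L(\bar\chi,0)}{\varpi L(\chi,0)}\pmod\varpi.
\]
\end{proposition}

\begin{proof}
By \eqref{eq: Kummer} and Theorem \ref{thm: ETNC}\,(2), we have $\zeta_F(-1)\equiv cP_S$. To find $c$, divide the second congruence of Theorem \ref{thm: ETNC}\,(2) by that of Theorem \ref{thm: residue}.
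\end{proof}

We now choose $S$, taking $n=g$. Put $U=\cO_F^\times\otimes\F_\ell$. Let $U_0$ and $W$ be the kernel and the cokernel of $\bar q\colon U\to\overline\cO$, which have the same dimension. Let $\fQ\nmid\ell$ be a prime of $M$ of degree one, lying above the prime $\fq$ of $F$, and let $u_\fq$ generate $\fq^h$. Define $\log_\fQ(x)\in\F_\ell$ by $x^{(N\fq-1)/\ell}\equiv\zeta^{\log_\fQ(x)}\pmod\fQ$. We attach to $\fQ$ the triple
\begin{equation}\label{eq: triple}
 \Bigl(\log_\fQ|_U,\ \frac{N\fq-1}{\ell},\ h^{-1}\bar q(u_\fq)\Bigr)\in\mathcal G:=\Hom(U,\F_\ell)\oplus\F_\ell\oplus W.
\end{equation}
We denote the triple of $\fQ_j$ by $(\log_j,t_j,w_j)$.

\begin{definition}\label{def: good}
The tuple $(\fQ_1,\ldots,\fQ_g)$ is \emph{good} if the $\fq_j$ are distinct and the following conditions hold.
\begin{enumerate}
\item Any $g-1$ of the forms $\log_j$ on $U$ are linearly independent. There is then a unique relation $\sum_jx_j\log_j=0$ on $U$ with $x_1=1$, and every $x_j$ is nonzero.
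\item Every $t_j$ is nonzero.
\item The map $U_0\to W$, $\varepsilon\mapsto\sum_jx_jt_j^{-1}\log_j(\varepsilon)w_j$, is bijective.
\end{enumerate}
\end{definition}

For a good tuple, the homomorphism $\sum_jx_j\log_j$ on $\prod_j\cO_j^\times$ is trivial on $\cO_F^\times$. Since $\ell\nmid h$, it defines a unique Hecke character $\psi_0$ of order $\ell$, ramified exactly at $S$.

\begin{lemma}\label{lem: nonvanishing}
Suppose that the tuple is good and $P_S\neq0$. Then $Q_S(\psi)R_S(\psi)\neq0$ for all but at most $2g$ values of $y$.
\end{lemma}

\begin{proof}
We have $r_j=r_j^0+yt_j\ord_{\fq_j}$, where $r_j^0$ belongs to $\psi_0$. Hence $Q_S$ and $R_S$ are polynomials in $y$ of degree at most $g$, and it suffices to show that neither is zero. The coefficient of $y^g$ in $Q_S$ is $P_S\prod_jt_j\neq0$.

For $R_S$, write $\cO_{F,S}^\times\otimes\F_\ell=\F_\ell^g\oplus U$ by means of the elements $u_{\fq_j}\otimes h^{-1}$. Then $R_S$ is a nonzero constant times the determinant of
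\[
 \begin{pmatrix}y\mathsf T+\mathsf C&\mathsf X\\ \mathsf Y&\bar q\end{pmatrix}\colon\F_\ell^g\oplus U\longrightarrow\F_\ell^g\oplus\overline\cO.
\]
Here $\mathsf T=\operatorname{diag}(t_j)$, the matrix $\mathsf C$ is independent of $y$, the rows of $\mathsf X$ are the $x_j\log_j$, and the columns of $\mathsf Y$ lift the $w_j$. Over $\F_\ell((y^{-1}))$, this determinant equals
\[
 \det(y\mathsf T+\mathsf C)\,\det\bigl(\bar q-y^{-1}\mathsf Y\mathsf T^{-1}\mathsf X+O(y^{-2})\bigr).
\]
The first factor is nonzero by condition (2). In the second, the coefficient of $y^{-\dim U_0}$ is a nonzero multiple of the determinant of the map $U_0\to W$ induced by $\mathsf Y\mathsf T^{-1}\mathsf X$. This is the map of condition (3).
\end{proof}

\begin{lemma}\label{lem: Artin}
There is an abelian extension of $M$ with group $\mathcal G$, unramified outside $\ell$, in which \eqref{eq: triple} is the Artin symbol of $\fQ$. If $\ell>10g$, then $g$ independent uniform elements of $\mathcal G$ satisfy conditions \textup{(1)--(3)} of Definition \ref{def: good} with probability at least $3/4$.
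\end{lemma}

\begin{proof}
The first component of \eqref{eq: triple} is the Artin symbol in the Kummer extension $M(U^{1/\ell})/M$, whose group is $\Hom(U,\F_\ell)$. Let $F'$ be the maximal $\ell$-subextension of the ray class field of $F$ modulo $\ell^2$. Since $\ell\nmid Dh$, we have $\Gal(F'/F)=(\cO_F/\ell)/q(U)$, and the Artin symbol of $\fq$ is $h^{-1}q(u_\fq)$. Since $\ell\nmid g$, the trace and the projection identify this group with $\F_\ell\oplus W$, which gives the other two components. The extensions $M(U^{1/\ell})$ and $MF'$ are linearly disjoint over $M$, because $\Gal(M/F)$ acts on their groups by $\omega$ and trivially, respectively.

A uniform square matrix over $\F_\ell$ is singular with probability at most $1/(\ell-1)$. So (1) fails with probability at most $g/(\ell-1)$, and (2) with probability at most $g/\ell$. If both hold, the $\log_j$ span the dual of $U_0$, and the map in (3) is uniform in $\Hom(U_0,W)$ as the $w_j$ vary. The total probability of failure is at most $(2g+1)/(\ell-1)\leq1/4$.
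\end{proof}

\section{Computation of Zeta Values}\label{sec: computation}

In this section, we turn Proposition \ref{prop: reflection} into an algorithm and prove our main theorem.

\begin{theorem}\label{thm: main}
There is a quantum algorithm which, given a defining polynomial of a totally real field $F$, outputs $\zeta_F(-1)$ with probability at least $2/3$, in time polynomial in the length of the input.
\end{theorem}

Below, \emph{polynomial} means bounded by a fixed power of the sum of $\ell$ and the input length. We use the following quantum algorithms, each run with negligible probability of error.
\begin{enumerate}
\item[(a)] Factorization and discrete logarithms in finite fields take polynomial time \cite{Sho97}. Hence so does the computation of rings of integers, automorphisms and factorizations of ideals \cite{Len92}.
\item[(b)] Given a number field of any degree and a finite set of primes, a basis of the units outside this set can be found in polynomial time. So can a generator of a given principal ideal, and the class group if the primes generate it \cite{BS16}.
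\item[(c)] The argument of a Gauss sum over a finite field with $Q$ elements can be found within $\delta$ in time polynomial in $\log Q$ and $1/\delta$ \cite{vDS02}.
\end{enumerate}
The elements in (b) are given in \emph{compact form}, as products of polynomially many field elements of polynomial size, with exponents written in binary. Working factor by factor, we can compute their valuations, their unit parts modulo the square of a given prime, and their complex logarithms to polynomially many digits. Valuations and logarithms give the coordinates of a unit in a basis. In particular, we can compute Galois actions on unit groups.

The analytic input is that no finite order Hecke $L$-function of any number field vanishes for $\operatorname{Re}(s)>31/32$. This is the theorem of Cureton and Thorner, and is contained in \cite[Main theorem]{Liu26}. Let $\eta$ be a finite order character of a number field $k$, with conductor $\ff$, and put $\mathcal L=[k:\Q]+\log(|D_k|N\ff)$. The explicit formula \cite{LO77} then gives
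\begin{equation}\label{eq: primes}
 \sum_{N\fp\leq x}\eta(\fp)\log N\fp=\delta_\eta x+O(\mathcal Lx^{63/64})
\end{equation}
with an absolute constant, where $\delta_\eta$ is $1$ if $\eta$ is trivial and $0$ otherwise.

We note two consequences when $\eta\neq1$ and $\mathcal L$ is polynomial. First, $\eta(\fp)\neq1$ for some unramified prime of polynomial norm outside any given set of polynomially many primes. Thus ray class groups are generated by such primes, and (b) computes class groups. Second, by partial summation, the Euler product over $N\fp\leq(\mathcal L/\delta)^{O(1)}$ gives $\log L(\eta,1)$ within $\delta$.

\begin{lemma}\label{lem: choice}
Suppose that $\ell>10g$. In quantum polynomial time, we can find a good tuple and compute $h_S$ and $P_S$. For any $y$, we can also compute $Q_S(\psi)$, $R_S(\psi)$, the class field $K$ of $\chi$, and $\chi$ as a character of $\Gal(K/F)$.
\end{lemma}

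\begin{proof}
We have $|\mathcal G|\leq\ell^{2g}$, and $\mathcal L$ is polynomial for each character of $\mathcal G$. Let $\log x$ be a sufficiently large polynomial, and consider a uniformly chosen prime of $M$ of degree one and norm at most $x$, not dividing $\ell$. By \eqref{eq: primes}, its Artin symbol is within $1/(100g)$ of uniform in total variation, and there are at least $x/(2\log x)$ such primes. To sample one, choose integers $p\leq x$ and $i\leq[M:\Q]$ at random. Accept if $p\neq\ell$ is prime and has at least $i$ primes of degree one above it, and take the $i$-th. By Lemma \ref{lem: Artin}, a tuple of $g$ samples is good with probability at least $1/2$. We test this using (b), and repeat if necessary.

The homomorphism $r_j^0$ is $x_j\log_j$ on $\cO_j^\times$, and the relation $\sum_ir_i^0(u_{\fq_j})=0$ determines it on $F_j^\times$. Hence (b), applied to $F$ and $M$, yields $h_S$ and the three determinants. For $\fp\notin S$, we obtain $\psi_0(\fp)$ from $\psi_0(\fp)^h=\zeta^{-\sum_jx_j\log_j(u_\fp)}$, where $u_\fp$ generates $\fp^h$.

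We have $K=M(\nu^{1/\ell})$, where the $\ell$-th power residue symbol of $\nu$ is $\psi\circ N_{M/F}$. Let $S'$ be a set of primes of $M$ which generates its class group and contains the primes above $\ell$ and $S$. We may take $\nu$ to be an $S'$-unit. Each prime outside $S'$ imposes a linear equation on $\nu\in\cO_{M,S'}^\times\otimes\F_\ell$. By \eqref{eq: primes}, applied to the Kummer characters of $S'$-units, the primes of polynomial norm determine the solution uniquely. Reducing the exponents of its compact form modulo $\ell$ gives a representative of polynomial size, and hence $K$. Finally, we know $\chi$ on the Frobenius elements of primes of polynomial norm, and these generate $\Gal(K/F)$.
\end{proof}

\begin{lemma}\label{lem: ideal}
Let $\eta$ be either $\chi$ or an odd power of $\omega$, and let $d$ be its order. In quantum polynomial time, we can compute a generator $\theta$ of the fractional ideal $L(\eta,0)\Z[\mu_d]$ in compact form. We can also compute $\log L(\eta,0)$ modulo $2\pi i$ within any inverse polynomial error.
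\end{lemma}

\begin{proof}
The class field $K$ of $\eta$ has polynomial degree and logarithmic discriminant. We may therefore choose the data $\ft$ and $\Sigma'$ of Theorem \ref{thm: ETNC} of polynomial size. By (b) and discrete logarithms modulo $\ft$, we compute $\cO^\times_{K,\Sigma',\ft}$ with its Galois action. This gives a presentation of $\Sel\otimes_{\Z[G],\eta}\Z[\mu_d]$, which is finite since $L(\eta,0)\neq0$. We factor its order and find its length at each prime by linear algebra. Theorem \ref{thm: ETNC}\,(1) now gives the ideal, and (b) gives $\theta$.

Let $\ff$ be the conductor of $\eta$ and $\mathfrak D$ the different of $F$. Choose a totally positive $b\in F$ such that $b\ff\mathfrak D$ is integral and prime to $\ff$. The functional equation reads
\[
 L(\eta,0)=\frac{\sqrt D}{(\pi i)^g}\,L(\bar\eta,1)\,\eta(b\ff\mathfrak D)\sum_{a\in(\cO_F/\ff)^\times}\eta((a))e^{2\pi i\Tr(ab)},
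\]
where the representatives $a$ are totally positive. We approximate $L(\bar\eta,1)$ by its Euler product. The conductor is $\ell^2\prod_j\fq_j$ or $\ell$, and the sum factors by the Chinese remainder theorem. The factors modulo a prime ideal are handled by (c). In a factor modulo $\ell^2$, the sum over a coset of $1+\ell\cO_F$ vanishes for all cosets but one. We find that coset by linear algebra over $\F_\ell$, and the summand is constant on it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
We first compute $D$ and $h$. Let $\ell>10g$ be a prime not dividing $Dh$, and apply Lemma \ref{lem: choice}. If $P_S=0$, then $\zeta_F(-1)\equiv0\pmod\ell$. Otherwise, by Lemma \ref{lem: nonvanishing}, we find by trial some $y\in\F_\ell^\times$ with $Q_S(\psi)R_S(\psi)\neq0$.

Lemma \ref{lem: ideal} gives $\theta$ such that $L(\chi,0)=u\theta$, for an unknown unit $u$ of $\Z[\mu_m]$. By Kronecker's theorem $\xi=\bar u/u$ is a root of unity, so $\xi\in\mu_m$, and
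\[
 \frac{L(\bar\chi,0)}{L(\chi,0)}=\xi\,\frac{\bar\theta}{\theta}.
\]
Knowing the arguments of $L(\chi,0)$ and $\theta$ within $1/(2m)$ determines $\xi$. We thus have the left side exactly, in compact form. Proposition \ref{prop: reflection} then gives $\zeta_F(-1)^2$ modulo $\ell$.

For even $k\geq2$, let $w_k$ be the largest integer such that $\Gal(F(\mu_{w_k})/F)$ is killed by $k$. Then $w_k\zeta_F(1-k)\in\Z$ by \cite{DR80}, and every prime power dividing $w_k$ is at most $4gk$. Together with the functional equation, this gives
\begin{equation}\label{eq: size}
 (4gk)!\,\zeta_F(1-k)\in\Z,\qquad|\zeta_F(1-k)|\leq(k!)^gD^k.
\end{equation}
Hence the integer $((8g)!\,\zeta_F(-1))^2$ has a number of digits polynomial in the input length. So does $Dh$. The primes $\ell>10g$ not dividing $Dh$, up to a polynomial in the input length, therefore determine this integer by the Chinese remainder theorem. Finally, the sign of $\zeta_F(-1)$ is $(-1)^g$.
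\end{proof}

\begin{corollary}\label{cor: Eichler}
Fix $g$. Given a totally real field $F$ of degree $g$ and an Eichler order in a totally definite quaternion algebra over $F$, its class number can be computed in quantum polynomial time.
\end{corollary}

\begin{proof}
By (a), we can find and factor the discriminant $\mathfrak d$ of the algebra and the level $\mathfrak n$ of the order. Eichler's formula \cite[\S5]{KV10} gives the class number as
\begin{multline*}
 2^{1-g}|\zeta_F(-1)|\,h\,N\mathfrak n\prod_{\fp\mid\mathfrak d}(N\fp-1)\prod_{\fp\mid\mathfrak n}\Bigl(1+\frac1{N\fp}\Bigr)\\
 +\frac12\sum_\Omega\Bigl(1-\frac1{[\Omega^\times:\cO_F^\times]}\Bigr)h(\Omega)\prod_{\fp\mid\mathfrak{dn}}m_\fp(\Omega).
\end{multline*}
Here $\Omega$ runs over the $\cO_F$-orders in CM quadratic extensions with $\Omega^\times\neq\cO_F^\times$, and the $m_\fp(\Omega)$ are explicit local embedding numbers. Theorem \ref{thm: main} computes the first term.

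If $u\in\Omega^\times\setminus\cO_F^\times$, then $u/\bar u\neq1$ is a root of unity. So $\Omega$ contains either a root of unity of order greater than $2$, or $\sqrt{-\varepsilon}$ for a totally positive unit $\varepsilon$. For fixed $g$, the number of such orders and the norms of their conductors are bounded. Reducing the exponents of the compact form of $\varepsilon$ modulo $2$ gives each field an equation of polynomial size. The unit indices and the class numbers $h(\Omega)$ then follow from (b) and the usual formula for the class number of an order.
\end{proof}

We end with the other negative integers, where we have no substitute for Theorem \ref{thm: residue}.

\begin{theorem}\label{thm: higher}
There are a quantum algorithm and strings $s_N$ of length $N^{O(1)}$ with the following property. Given $s_N$, an integer $2\leq k\leq N$ and a totally real field $F$ of input length at most $N$, the algorithm computes $\zeta_F(1-k)$ in time $N^{O(1)}$.
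\end{theorem}

\begin{proof}
The value is zero for odd $k$, so let $k$ be even. By \eqref{eq: Kummer} and \eqref{eq: size}, it suffices to compute $L(\eta,0)$ in compact form for $\eta=\omega^{k-1}$ and primes $\ell\leq N^{O(1)}$. Lemma \ref{lem: ideal} gives $L(\eta,0)=u\theta$ with $u\in\Z[\mu_d]^\times$. Applied to the conjugates of $\eta$, it also gives the logarithmic embedding of $u$ within any inverse polynomial error.

If $v\in\Z[\mu_d]^\times$ is not a root of unity, then $v\bar v-1$ is a nonzero algebraic integer. As $v\bar v$ is totally positive, one of its conjugates is at least $2$. Hence the nonzero vectors of the logarithmic unit lattice have length at least $\frac12\log2$. By transference \cite{Ban93}, the dual lattice has a basis of vectors of length $d^{O(1)}$. We let $s_N$ record such a basis, to a sufficient polynomial number of digits, for each $d\leq N^{O(1)}$.

The pairings of this basis with $u$, and with the fundamental units found by (b), are integers which we obtain by rounding. They determine $u$ up to a root of unity, and the approximate argument of $L(\eta,0)$ determines that root.
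\end{proof}

\begin{thebibliography}{CDPR16}
\bibitem[Ban93]{Ban93} W. Banaszczyk, \emph{New bounds in some transference theorems in the geometry of numbers}, Math. Ann. 296 (1993).
\bibitem[BHYY23]{BHYY} K. Bannai, K. Hagihara, K. Yamada and S. Yamamoto, \emph{Canonical equivariant cohomology classes generating zeta values of totally real fields}, Trans. Amer. Math. Soc. Ser. B 10 (2023).
\bibitem[BS16]{BS16} J.-F. Biasse and F. Song, \emph{Efficient quantum algorithms for computing class groups and solving the principal ideal problem in arbitrary degree number fields}, SODA 2016; see also arXiv:2510.02280.
\bibitem[BK98]{BK98} J. Buhler and N. Koblitz, \emph{Lattice basis reduction, Jacobi sums and hyperelliptic cryptosystems}, Bull. Austral. Math. Soc. 58 (1998).
\bibitem[BBDS21]{BBDS} D. Bullach, D. Burns, A. Daoud and S. Seo, \emph{Dirichlet $L$-series at $s=0$ and the scarcity of Euler systems}, arXiv:2111.14689.
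\bibitem[BKS16]{BKS16} D. Burns, M. Kurihara and T. Sano, \emph{On zeta elements for $\mathbb G_m$}, Doc. Math. 21 (2016).
\bibitem[CN79]{CN79} P. Cassou-Nogu\`es, \emph{Valeurs aux entiers n\'egatifs des fonctions z\^eta et fonctions z\^eta $p$-adiques}, Invent. Math. 51 (1979).
\bibitem[CD14]{CD14} P. Charollois and S. Dasgupta, \emph{Integral Eisenstein cocycles on $\mathrm{GL}_n$, I}, Camb. J. Math. 2 (2014).
\bibitem[CDG15]{CDG15} P. Charollois, S. Dasgupta and M. Greenberg, \emph{Integral Eisenstein cocycles on $\mathrm{GL}_n$, II: Shintani's method}, Comment. Math. Helv. 90 (2015).
\bibitem[Col88]{Col88} P. Colmez, \emph{R\'esidu en $s=1$ des fonctions z\^eta $p$-adiques}, Invent. Math. 91 (1988).
\bibitem[CDPR16]{CDPR16} R. Cramer, L. Ducas, C. Peikert and O. Regev, \emph{Recovering short generators of principal ideals in cyclotomic rings}, EUROCRYPT 2016.
\bibitem[vDS02]{vDS02} W. van Dam and G. Seroussi, \emph{Efficient quantum algorithms for estimating Gauss sums}, arXiv:quant-ph/0207131.
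\bibitem[DKS23]{DKS} S. Dasgupta, M. Kakde and J. Silliman, \emph{On the minus part of the equivariant Tamagawa number conjecture for an abelian CM extension of a totally real field}, arXiv:2312.09849.
\bibitem[DS18]{DS18} S. Dasgupta and M. Spie\ss, \emph{Partial zeta values, Gross's tower of fields conjecture, and Gross--Stark units}, J. Eur. Math. Soc. 20 (2018).
\bibitem[DR80]{DR80} P. Deligne and K. Ribet, \emph{Values of abelian $L$-functions at negative integers over totally real fields}, Invent. Math. 59 (1980).
\bibitem[DF14]{DF14} F. Diaz y Diaz and E. Friedman, \emph{Signed fundamental domains for totally real number fields}, Proc. Lond. Math. Soc. 108 (2014).
\bibitem[Dok04]{Dok04} T. Dokchitser, \emph{Computing special values of motivic $L$-functions}, Experiment. Math. 13 (2004).
\bibitem[EHKS14]{EHKS14} K. Eisentr\"ager, S. Hallgren, A. Kitaev and F. Song, \emph{A quantum algorithm for computing the unit group of an arbitrary degree number field}, STOC 2014.
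\bibitem[Gro88]{Gro88} B. Gross, \emph{On the values of abelian $L$-functions at $s=0$}, J. Fac. Sci. Univ. Tokyo 35 (1988).
\bibitem[GS03]{GS03} P. Gunnells and R. Sczech, \emph{Evaluation of Dedekind sums, Eisenstein cocycles, and special values of $L$-functions}, Duke Math. J. 118 (2003).
\bibitem[Hal05]{Hal05} S. Hallgren, \emph{Fast quantum algorithms for computing the unit group and class group of a number field}, STOC 2005.
\bibitem[KV10]{KV10} M. Kirschmer and J. Voight, \emph{Algorithmic enumeration of ideal classes for quaternion orders}, SIAM J. Comput. 39 (2010).
\bibitem[LO77]{LO77} J. Lagarias and A. Odlyzko, \emph{Effective versions of the Chebotarev density theorem}, in Algebraic Number Fields, Academic Press, 1977.
\bibitem[Len92]{Len92} H. W. Lenstra, Jr., \emph{Algorithms in algebraic number theory}, Bull. Amer. Math. Soc. 26 (1992).
\bibitem[Liu26]{Liu26} B. Liu, \emph{Zero-free half-planes for Hecke $L$-functions over number fields and Quasi-Riemann Hypothesis}, arXiv:2610.26835.
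\bibitem[Pop11]{Pop11} C. Popescu, \emph{Integral and $p$-adic refinements of the abelian Stark conjecture}, in Arithmetic of $L$-functions, IAS/Park City Math. Ser. 18, 2011.
\bibitem[Shi76]{Shi76} T. Shintani, \emph{On evaluation of zeta functions of totally real algebraic number fields at non-positive integers}, J. Fac. Sci. Univ. Tokyo 23 (1976).
\bibitem[Sho97]{Sho97} P. Shor, \emph{Polynomial-time algorithms for prime factorization and discrete logarithms on a quantum computer}, SIAM J. Comput. 26 (1997).
\bibitem[Was97]{Was97} L. Washington, \emph{Introduction to Cyclotomic Fields}, second edition, Springer, 1997.
\bibitem[Wil90]{Wil90} A. Wiles, \emph{The Iwasawa conjecture for totally real fields}, Ann. of Math. 131 (1990).
\bibitem[Yam10]{Yam10} S. Yamamoto, \emph{On Shintani's ray class invariant for totally real number fields}, Math. Ann. 346 (2010).
\end{thebibliography}
\end{document}
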